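# Quantum Key Distribution with Coherent States at High Excess Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe a key distribution scheme that uses only Gaussian modulated coherent states, heterodyne detection and classical post-processing. We prove that it has a positive key rate, secure against general attacks, at every loss and for excess noise up to 1.6 shot-noise units. With homodyne detection the figure is 1.5. No scheme can work at 2, and at high loss the single photon six-state protocol fails at 1.24 whatever classical post-processing is used. The rates we guarantee are very small, so the result concerns the noise threshold and not the efficiency.

## Introduction

Secret keys can be distributed by modulating the amplitude and phase of a laser beam. Ralph [1] evaluated such a scheme by comparing the error rate of the receiver (Bob) with the smallest error rate available to an eavesdropper (Eve). His analysis covered individual attacks and required less than 50% loss between the sender (Alice) and Bob. The loss limit was removed by post-selection [2] and by reverse reconciliation [3]. The heterodyne protocol [4] has since been proved secure against general attacks [5].

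The remaining limit is the excess noise $\varepsilon$, measured in shot-noise units at the channel input. At $\varepsilon\ge2$ Eve can intercept and resend every pulse [6]. Mele, Lami and Giovannetti [7] obtain a key for every $\varepsilon<2$, but they use entanglement distillation, which needs quantum memories and joint non-Gaussian operations.

Known schemes that measure each pulse on arrival tolerate much less. The standard one-way rates for coherent states and homodyne detection vanish above $\varepsilon\approx0.8$ with direct reconciliation and above $0.39$ with reverse reconciliation [8]. Post-selection on noisy channels [9], trusted noise [10] and Gaussian filtering of the data [11] have all been studied as remedies. The closest work to ours is that of Navascués et al. [12], who combine homodyne detection of Gaussian entangled states with advantage distillation. They reach the entanglement limit against individual attacks, but not against an Eve who delays her measurement. Their condition for that case evaluates to $\varepsilon<\sqrt2$ with infinite squeezing and no loss. For the BB84 and six-state protocols, the thresholds of Chau [13] were recently proved optimal under classical post-processing [14].

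Here we show that coherent states and heterodyne detection give a secure key on a thermal-loss channel of transmission $0<\eta\le1$ and excess noise $\varepsilon>0$ whenever

$$\varepsilon\,(2-2\eta+\eta\varepsilon)\le \tfrac{16}{5}. \tag{1}$$

This includes $\varepsilon\le1.6$ at every loss. To our knowledge it exceeds, at every loss, all previous thresholds for prepare-and-measure schemes on this channel.

In Section I we describe the encoding and reduce the channel to one parameter. In Section II we bound the error rate of an optimum Eve. A post-selection rule that makes her error rate arbitrarily many times larger than Bob's is constructed in Section III. In Section IV we turn this advantage into a key that is secure against general attacks. Homodyne detection is treated in Section V, single photon schemes are compared in Section VI, and Section VII concludes.

## I. Encoding Information on a Noisy Channel

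Alice sends coherent states $|\alpha\rangle$, with $\alpha$ drawn from a circular Gaussian of any fixed non-zero variance. The channel delivers the amplitude $\sqrt\eta\,\alpha$ together with $n=\eta\varepsilon/2$ thermal photons. Bob's heterodyne detector returns $\beta$. We assume ideal devices and an authenticated public channel. Until Section IV we suppose that Eve implements exactly this channel and keeps its whole environment.

Put $\kappa=1+n$. The channel is a pure loss of transmission $\eta/\kappa$ followed by an ideal amplifier of gain $\kappa$. With $\alpha'=\sqrt{\eta/\kappa}\,\alpha$, the amplifier leaves its signal mode $\hat b$ and idler mode $\hat c$ in the state

$$\kappa^{-1/2}\exp\!\Big(-\tfrac12|\alpha'|^2+\alpha'\hat b^\dagger/\sqrt\kappa+\sqrt{n/\kappa}\;\hat b^\dagger\hat c^\dagger\Big)|0,0\rangle .$$

Projecting $\hat b$ on $\langle\beta|$ gives Bob the density $(\pi\kappa)^{-1}e^{-|\beta-\sqrt\eta\alpha|^2/\kappa}$. It leaves the lost light and the idler in the coherent state $|x,y\rangle$, where

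$$x=\sqrt{1-\eta/\kappa}\;\alpha,\qquad y=\sqrt{n/\kappa}\;\bar\beta .$$

Thus Alice knows $x$, Bob knows $y$ and Eve holds $|x,y\rangle$. The joint density is

$$F_A(x)F_B(y)\,e^{2r\,\mathrm{Re}(xy)},\qquad r^2=\frac{\eta}{n(\kappa-\eta)}=\frac{4}{\varepsilon(2-2\eta+\eta\varepsilon)}, \tag{2}$$

where $F_A$ is a centred Gaussian and $F_B(y)=e^{-|y|^2/n}$. Eq. (1) reads $r^2\ge5/4$, and the intercept-resend limit is $r=1$.

Bits are assigned by post-selection. Choose non-negative weights $f_0,g_0$ with $f_0/F_A$ and $g_0/F_B$ bounded, and set $f_1(x)=f_0(-x)$ and $g_1(y)=g_0(-y)$. Choose also a real bias $\theta$. Alice keeps a pulse and labels it $u\in\{0,1\}$ with probability $c\,e^{u\theta/2}f_u(x)/F_A(x)$. Bob keeps it and labels it $v$ with probability $c\,e^{v\theta/2}g_v(y)/F_B(y)$. The constant $c>0$ is small enough that each party's two probabilities sum to at most one. The values of $x$ and $y$ are never announced.

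Eve's unnormalised state for the labels $u,v$ is $c^2e^{(u+v)\theta/2}\omega_{uv}$, with

$$\omega_{uv}=\int d^2x\,d^2y\;f_u(x)g_v(y)\,e^{2r\,\mathrm{Re}(xy)}\,|x,y\rangle\langle x,y| . \tag{3}$$

The channel now enters only through $r$. Related trade-offs between loss and noise underlie Gaussian post-selection [11]. We define

$$Z=\mathrm{Tr}\,\omega_{00}=\mathrm{Tr}\,\omega_{11},\qquad p=\mathrm{Tr}\,\omega_{01}=\mathrm{Tr}\,\omega_{10},\qquad Q=\mathrm{Tr}\sqrt{\omega_{00}}\sqrt{\omega_{11}} .$$

On pulses kept by both parties, Bob's error rate is $\mathcal B_B=2pe^{\theta/2}/\mathcal N$, where $\mathcal N=Z(1+e^\theta)+2pe^{\theta/2}$.

## II. Limits on the Optimum Eavesdropper

Let $\mathcal B_E$ be Eve's smallest error rate in guessing $u$ on those pulses. We first relate $\mathcal B_E/\mathcal B_B$ to $Q/p$. Criteria of this Chernoff type are known for advantage distillation [15].

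Keeping only the events $u=v$ gives $\mathcal B_E\ge P(\theta)/\mathcal N$, where

$$P(\theta)=\min_{0\le T\le1}\big[\mathrm{Tr}\,\omega_{00}T+e^\theta\,\mathrm{Tr}\,\omega_{11}(1-T)\big].$$

Let $\omega_{00}$ and $\omega_{11}$ have eigenbases $|\psi_i\rangle$ and $|\psi'_j\rangle$, with eigenvalues $\lambda_i$ and $\lambda'_j$. Use $T\ge T^2$ and $1-T\ge(1-T)^2$, and expand both traces in the matrix elements between the two bases. This gives the inequality of Nussbaum and Szkoła [16],

$$P(\theta)\ge\tfrac12\sum_{i,j}\min(\lambda_i,e^\theta\lambda'_j)\,|\langle\psi_i|\psi'_j\rangle|^2 .$$

Since $\int e^{-\theta/2}\min(\lambda,e^\theta\lambda')\,d\theta=4\sqrt{\lambda\lambda'}$, we have $\int e^{-\theta/2}P(\theta)\,d\theta\ge2Q$. The integrand is at most $Ze^{-|\theta|/2}$, so the range $|\theta|>2\ln(4Z/Q)$ contributes at most $Q$. The remaining interval therefore contains a bias for which

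$$\frac{\mathcal B_E}{\mathcal B_B}\ge\frac{e^{-\theta/2}P(\theta)}{2p}\ge\frac{Q}{8p\,\ln(4Z/Q)} . \tag{4}$$

We next need a lower bound on $Q$ for non-Gaussian mixtures. We obtain it by complex interpolation on the strip $|\mathrm{Re}\,w|\le1$. Let $\mathbb E$ denote the average over a real variable $\tau$ of density $\frac12\mathrm{sech}(\pi\tau/2)$, for which $\mathbb E\tau^2=1$ and $\mathbb E\tau^4=5$. For a function on the strip write

$$\langle\varphi\rangle=\tfrac12\mathbb E\,\varphi(1+i\tau)+\tfrac12\mathbb E\,\varphi(-1+i\tau).$$

Call a function *admissible* if it is bounded and continuous on the strip and holomorphic inside. For admissible scalar $\varphi$, the Poisson formula and Hirschman's three-lines inequality [17] state that

$$\varphi(0)=\langle\varphi\rangle,\qquad \ln|\varphi(0)|\le\langle\ln|\varphi|\rangle . \tag{5}$$

Take an admissible $a(w)$ with values in $\mathbb C^2$. Its right edge traces a curve $(x_\tau,y_\tau)=a(1+i\tau)$. Suppose $I(\tau)$ is bounded and continuous, and that

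$$f_0(x)g_0(y)e^{2r\,\mathrm{Re}(xy)}\ge e^{I(\tau)}\quad\text{whenever }|x-x_\tau|\le1,\ |y-y_\tau|\le1 . \tag{6}$$

The operator $\int_{|z|\le1}|z\rangle\langle z|\,d^2z$ is diagonal in photon number, with vacuum entry $\pi(1-e^{-1})>1$. It therefore dominates $|0\rangle\langle0|$. Displacing this inequality in each mode gives

$$\omega_{00}\ge e^{I(\tau)}|x_\tau,y_\tau\rangle\langle x_\tau,y_\tau|,\qquad \omega_{11}\ge e^{I(\tau)}|{-x_\tau},-y_\tau\rangle\langle -x_\tau,-y_\tau| . \tag{7}$$

For $\zeta>0$ define

$$X(w)=(\omega_{11}+\zeta)^{w/4}(\omega_{00}+\zeta)^{-w/4},\qquad \tilde a(w)=-a(-\bar w),\qquad \varphi(w)=\frac{\langle\tilde a(w)|X(w)|a(w)\rangle}{\langle\tilde a(w)|a(w)\rangle}.$$

The normalisation factors of the coherent states cancel, and $\tilde a$ is antiholomorphic, so $\varphi$ is admissible. Also $\varphi(0)=1$, and the denominator has squared modulus $e^{-|a-\tilde a|^2}$.

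On the right edge, Eq. (7) bounds the squared modulus of the numerator by $e^{-I(\tau)}\mathrm{Tr}\,X\omega_{00}X^\dagger$. There

$$\mathrm{Tr}\,X\omega_{00}X^\dagger=\mathrm{Tr}\Big[(\omega_{11}+\zeta)^{1/2}\frac{\omega_{00}}{(\omega_{00}+\zeta)^{1/2}}\Big]\le Q+\mathrm{Tr}\Big[\omega_{00}\Big(\frac{\zeta}{\omega_{00}+\zeta}\Big)^{1/2}\Big].$$

The last term vanishes as $\zeta\to0$ by dominated convergence. On the left edge $\tilde a(-1+i\tau)=-(x_\tau,y_\tau)$, so we apply $X^\dagger$ to $|\tilde a\rangle$ and get the same bound with the two states exchanged.

Eq. (5) now gives $0\le\ln Q-\mathbb EI+\langle|a-\tilde a|^2\rangle$. The cross term $a(w)\cdot\overline{a(-\bar w)}$ is admissible, so its average is $|a(0)|^2$. We conclude that

$$\ln Q\;\ge\;\mathbb E\,I(\tau)-2\langle|a|^2\rangle-2|a(0)|^2 . \tag{8}$$

As an example, let $f_0=g_0$ be the indicator of the unit disc about a large real number $d$, and take the constant function $a=(d,d)$. Then $\ln(Q/p)\ge4(r-2)d^2-O(d)$. This two-point rule is in the spirit of Refs. [2,12]. It succeeds for $r>2$, which at high loss means $\varepsilon<1/2$. To do better we use extended regions, in which the undisclosed values of $x$ and $y$ act as noise on Eve's states.

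## III. Coherent State Cryptography with Wedge Post-selection

Fix $R\ge2$, let $\Lambda$ be a large amplitude scale and put $d=3\Lambda$. Consider the truncated right-angled wedge

$$W=\{z:\ |\mathrm{Im}\,z|\le\mathrm{Re}\,z\le R^{3/2}\Lambda+3\}.$$

Any two of its points satisfy $\mathrm{Re}(zz')\ge0$. Alice and Bob use the weights

$$f_0(d+z)=g_0(d+z)=e^{2rd\,\mathrm{Re}\,z}\quad(z\in W), \tag{9}$$

and zero elsewhere.

When their bits disagree we have, up to an overall sign, $x=d+z$ and $y=-d-z'$. The weight in Eq. (3) is then $\exp[-2rd^2-2r\,\mathrm{Re}(zz')]$. Writing $|W|=O(\Lambda^2)$ for the area of the wedge,

$$p\le|W|^2e^{-18r\Lambda^2}. \tag{10}$$

When both bits are 0 we have $x=d+z$ and $y=d+z'$, and the weight is at least $\exp[2rd^2+4rd\,\mathrm{Re}(z+z')]$.

We now need an admissible function that sends the right edge of the strip into the wedge. With the principal branch of the power, let

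$$\gamma_R(w)=-\Big[R\tan\frac{1-w}{R}\Big]^{3/2}.$$

The argument of the tangent has real part in $[0,1]$. The tangent is bounded there and has non-negative real part, so $\gamma_R$ is admissible. On the right edge

$$\gamma_R(1+i\tau)=|R\tanh(\tau/R)|^{3/2}e^{\pm i\pi/4},$$

which runs along the two sides of the wedge.

Take both components of $a$ equal to $d+2+\Lambda\gamma_R$. The shift by 2 places the unit discs of Eq. (6) inside $d+W$, and we may use

$$I(\tau)=r\Lambda^2\big[18+24\,\mathrm{Re}\,\gamma_R(1+i\tau)\big].$$

At fixed $R$, Eqs. (8) and (10) give $\ln(Q/p)\ge4G_R\Lambda^2-O(\Lambda)$, with

$$G_R=r\big[9+6\,\mathbb E\,\mathrm{Re}\,\gamma_R(1+i\tau)\big]-\langle|3+\gamma_R|^2\rangle-|3+\gamma_R(0)|^2 .$$

As $R\to\infty$, $\gamma_R$ tends to $-(1-w)^{3/2}$. It is bounded uniformly in $R$ by a constant times $|1-w|^{3/2}$, and $\langle\gamma_R\rangle=\gamma_R(0)\to-1$. By dominated convergence

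$$G_R\to r(9+6m)-7-J, \tag{11}$$

where

$$m=2^{-1/2}\,\mathbb E|\tau|^{3/2},\qquad J=\tfrac12\mathbb E|\tau|^3+\tfrac12\mathbb E(4+\tau^2)^{3/2}.$$

These constants can be bounded by hand. Expanding the hyperbolic secant in exponentials gives the alternating series

$$\mathbb E|\tau|^s=2\,(2/\pi)^{s+1}\,\Gamma(s+1)\sum_{k\ge0}\frac{(-1)^k}{(2k+1)^{s+1}} .$$

Hence

$$m\ge\frac{6}{\pi^2}\big(1-3^{-5/2}+5^{-5/2}-7^{-5/2}\big)>0.575,\qquad \mathbb E|\tau|^3\le\frac{192}{\pi^4}<1.98 .$$

For the last moment put $t=\sqrt{4+\tau^2}\ge2$ and note that

$$8+\tfrac{31}{10}\tau^2+\tfrac{7}{50}\tau^4-t^3=\tfrac1{50}(t-2)(t-3)^2(7t+6)\ge0 .$$

Averaging gives $\mathbb E\,t^3\le11.8$, so $J<6.89$. For $r\ge\sqrt5/2>1.118$, the limit in Eq. (11) therefore exceeds

$$1.118\times12.45-13.89>0.02 .$$

Fix $R$ with $G_R>0$ and let $\Lambda$ grow. Then $Q/p$ grows exponentially in $\Lambda^2$, while $\ln(4Z/Q)=O(\Lambda^2)$ by Eqs. (3) and (8). Eq. (4) shows that **whenever $r^2\ge5/4$, post-selection can make $\mathcal B_E/\mathcal B_B$ as large as we please.**

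## IV. Privacy Amplification and Security Against General Attacks

Put $\delta=1/200$ and fix a rule with $\mathcal B_E/\mathcal B_B\ge2/\delta^2$. As in Ref. [1], we amplify Eve's errors by taking parities. The pulses are grouped in advance into blocks of length $L=\lceil1/(\delta\mathcal B_E)\rceil$. A block is *retained* if both parties keep all its pulses, which happens with some probability $q>0$. The two parities of a retained block differ with probability at most $L\mathcal B_B\le\delta$.

Let $\sigma_k$ be Eve's unnormalised state when the block is retained and Alice's parity is $k$. For one kept pulse, the difference of her states for $u=0$ and $u=1$, weighted by their probabilities, has trace norm $1-2\mathcal B_E$. For the parity the difference is the $L$th tensor power of this operator, so

$$\|\sigma_0-\sigma_1\|_1=q(1-2\mathcal B_E)^L\le\delta q . \tag{12}$$

So far Eve's attack has been fixed. To remove this assumption we convert Eq. (12) into a phase error rate that can be tested. We use the twisting construction for private states [18]. Testing with bounded functions of heterodyne data and Azuma's inequality follows Matsuura et al. [19].

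Alice's preparation is equivalent to heterodyning one arm of a two-mode squeezed state. A block then consists of $2L$ modes held by Alice and Bob. Let $\rho$ be their state on the expected channel, and $|\Psi\rangle$ its purification. Let $K_k$ be the measurement operator for a retained block in which Alice's parity is $k$, so that $K_k^{1/2}|\Psi\rangle$ purifies $\sigma_k$.

By Eq. (12) and the Powers–Størmer inequality, $\|\sqrt{\sigma_0}\sqrt{\sigma_1}\|_1\ge q(1-\delta)/2$. Uhlmann's theorem then supplies a unitary $U$ on the $2L$ modes with

$$\mathrm{Re}\langle\Psi|K_0^{1/2}UK_1^{1/2}|\Psi\rangle\ge q(1-2\delta)/2 .$$

The operator

$$V=|0\rangle\otimes K_0^{1/2}+|1\rangle\otimes UK_1^{1/2}$$

writes Alice's parity on a virtual qubit. Finding this qubit in $|-\rangle=(|0\rangle-|1\rangle)/\sqrt2$ is a *phase error*. Its measurement operator is

$$\Pi=\tfrac12\big(K_0^{1/2}-UK_1^{1/2}\big)^\dagger\big(K_0^{1/2}-UK_1^{1/2}\big),$$

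and it satisfies $0\le\Pi\le K_0+K_1\le1$ and $\mathrm{Tr}\,\rho\Pi\le\delta q$.

For a bounded function $s$ of a block's heterodyne data, let $\hat s$ be the operator whose expectation in any state is the mean of $s$. We need a bounded real score $s$ with

$$\hat s\ge\Pi,\qquad \mathrm{Tr}\,\rho\hat s\le2\delta q . \tag{13}$$

To construct it, recall that the displacement operators and number states of one mode obey

$$D(\nu)=e^{|\nu|^2/2}\!\int\frac{d^2\beta}{\pi}\,e^{\nu\bar\beta-\bar\nu\beta}|\beta\rangle\langle\beta|,\qquad |j\rangle\langle k|=\int\frac{d^2\nu}{\pi}\,\langle k|D(-\nu)|j\rangle\,D(\nu). \tag{14}$$

The coefficient in the second integral is absolutely integrable. Cutting off at large $|\nu|$ therefore approximates $|j\rangle\langle k|$ in operator norm by some $\hat s$ with $s$ bounded. Tensor products and sums do the same for every finite rank operator on the block.

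Put $A=(1-\Pi)^{1/2}P_0(1-\Pi)^{1/2}\le1-\Pi$. Here $P_0$ is a finite rank projector, large enough that $\mathrm{Tr}\,\rho(1-\Pi-A)\le\delta q/3$. Choose a bounded real $s_0$ with $\|\hat s_0-A\|\le\delta q/3$. Then $s=1-s_0+\delta q/3$ satisfies Eq. (13). Let $C=\max(1,\sup|s|)$.

With $H$ the binary entropy, the protocol on $N$ blocks is as follows.

1. Alice sends all her pulses and Bob measures them. Bob labels each block "test" or "key" with a fair coin, and reveals the labels after the last measurement.
2. They publish the test data, and abort if the total score exceeds $3\delta qN/2$.
3. For each key block, each party announces only whether all $L$ pulses were kept. They abort if fewer than $M=\lceil qN/4\rceil$ blocks are retained. The parities of the first $M$ retained blocks form their raw keys.
4. Alice sends a hash of $\lceil MH(3\delta)\rceil$ bits, and Bob corrects his string to the nearest one with this hash. They compare a second hash of $\lceil\delta M\rceil$ bits and abort if it differs.
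5. They hash their strings to $\lfloor M/2\rfloor$ bits.

All hash functions are drawn publicly and independently from two-universal families.

On the expected channel the mean total score is at most $\delta qN$, and the mean number of retained blocks is $qN/2$. By Hoeffding's inequality, steps 2 and 3 pass and there are at most $2\delta M$ errors, except with probability exponentially small in $N$. Correction then fails with probability at most $2^{-M[H(3\delta)-H(2\delta)]}$. Under any attack, unequal keys are accepted with probability at most $2^{-\delta M}$.

For secrecy, let Eve prepare an arbitrary joint state of all the blocks and her own system. In each key block, apply $V$ for the outcome "retained", and the square root of the relevant measurement operator for each other announcement. The qubits can later be read, $U$ undone where the result is 1, and the measurements completed. This reproduces the real joint state of the classical data and Eve.

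Suppose instead that the qubits are measured in the basis $|\pm\rangle$, one block after another. Let $\xi_j$ equal 1 if block $j$ has a phase error, $-s$ if it is a test block, and 0 otherwise. If $\rho_j$ is the state of block $j$ given the earlier results, the conditional mean of $\xi_j$ is

$$\tfrac12\mathrm{Tr}\,\rho_j(\Pi-\hat s)\le0 .$$

Since $|\xi_j|\le C$, Azuma's inequality gives

$$\Pr\Big[\sum_j\xi_j\ge\delta qN/2\Big]\le\chi_N,\qquad \chi_N=\exp\Big(-\frac{\delta^2q^2N}{8C^2}\Big).$$

Now $2\delta qN\le8\delta M$. The probability of passing step 2 with more than $8\delta M$ phase errors is therefore at most $\chi_N$.

Take an unnormalised vector that purifies the state in which steps 2 and 3 have passed, before the qubits are read. Projecting its $M$ key qubits on at most $8\delta M$ phase errors moves it by at most $\sqrt{\chi_N}$. The projected vector has the form $\sum_{t\in\mathcal T}|t\rangle|\phi_t\rangle$, where $\mathcal T$ is a set of at most $2^{MH(8\delta)}$ strings of signs.

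Each value of the raw key leaves the other systems in a vector $2^{-M/2}\sum_t\pm|\phi_t\rangle$. By the Cauchy–Schwarz inequality, the corresponding operator is at most $2^{-M}|\mathcal T|\sum_t|\phi_t\rangle\langle\phi_t|$. Eve thus guesses the raw key with probability at most $2^{-M[1-H(8\delta)]}$.

Step 4 reveals at most $M[H(3\delta)+\delta]+3$ bits, including the abort flag. As $H(8\delta)+H(3\delta)+\delta<0.4$, her guessing probability afterwards is $p_g\le2^{3-0.6M}$.

The leftover hash lemma states that an $\ell$-bit two-universal hash is within trace distance $\frac12\sqrt{2^\ell p_g}$ of a uniform string independent of Eve. It holds for subnormalised states and infinite dimensional side information [20]. Restoring the projected part, the trace distance of the final key from an ideal one, weighted by the probability of not aborting, is at most

$$2\sqrt{\chi_N}+2^{1-M/20}. \tag{15}$$

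None of $L$, $q$ and $C$ depends on $N$. **Under Eq. (1), the protocol therefore yields $q/(8L)>0$ secret bits per pulse as $N\to\infty$. Its correctness and secrecy errors are exponentially small in $N$ under every attack.** The expected values of $\eta$ and $\varepsilon$ serve only to design the protocol. A different channel may cause an abort, but Eq. (15) still holds.

## V. Cryptography with Homodyne Detection

The receiver of Ref. [1] measures one quadrature at a time, and our argument extends to this case.

In test blocks, Bob chooses a uniformly random local oscillator phase for each pulse and records it with his result. The operator $D(\nu)$ is an exponential of the quadrature selected by $\arg\nu$. In polar coordinates, the second integral of Eq. (14) is thus the mean of a bounded function of homodyne data. A score obeying Eq. (13) exists as before.

In key blocks, Bob measures a fixed quadrature and adds one unit of Gaussian shot noise to the result. This is the same measurement as heterodyning and ignoring $\mathrm{Im}\,\beta$. Sections I and II apply, provided that $g_0/F_B$ does not depend on $\mathrm{Im}\,y$.

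Write $x=x'+ix''$ and $y=y'+iy''$, and let $b=(b_1,b_2)=(\sqrt{rn},\,1/\sqrt{rn})$. For a real number $h$ take

$$f_0=e^{r(-b_2^2x'^2+2hb_2x'-b_1^2x''^2)},\qquad g_0=e^{r(-b_1^2y'^2+2hb_1y'-b_2^2y''^2)},$$

with $|x'|$, $|x''|$ and $|y'|$ cut off at a large multiple of $\Lambda$. This $g_0$ is allowed because $rb_2^2=1/n$. The logarithm of the weight in $\omega_{00}$ is

$$r\big[-(b_2x'-b_1y')^2+2h(b_2x'+b_1y')-(b_1x''+b_2y'')^2\big]. \tag{16}$$

In $\omega_{01}$ the middle term becomes $2h(b_2x'-b_1y')$. Completing the square gives $p\le O(\Lambda^3)\,e^{rh^2}$.

For $k\in\mathbb R^2$ define

$$\Delta=2|b|^2+4/r,\qquad \xi=b\cdot k/\Delta,\qquad \mu=2k-\xi b,$$

and choose

$$a(w)=\Lambda\big[k+(k-\xi b)w-\tfrac12\xi b\,w^2\big],\qquad h=\Lambda(b_2\mu_1+b_1\mu_2).$$

To make $a$ admissible, replace $w$ by $R\tan(w/R)$, and place the cut-offs at least one unit beyond the resulting curve. As in Section III, all averages converge as $R\to\infty$. The unit discs in Eq. (6) alter Eq. (16) by only $O(\Lambda)$. We may therefore compute the coefficient of $\Lambda^2$ with the polynomial itself.

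On the right edge,

$$a/\Lambda=\mu+\tfrac12\xi b(\tau^2-1)+i\tau(k-2\xi b),$$

and $b\cdot(k-2\xi b)=4\xi/r$. The average of Eq. (16) thus exceeds $rh^2$ by $4\Lambda^2(r\mu_1\mu_2-4\xi^2/r)$. The functions $1,w,w^2$ are orthogonal under $\langle\cdot\rangle$, with squared norms $1,2,8$. By Eq. (8), the limiting coefficient of $4\Lambda^2$ in our bound on $\ln(Q/p)$ is

$$r\mu_1\mu_2-\frac{4\xi^2}{r}-|k|^2-|k-\xi b|^2-\xi^2|b|^2=r\mu_1\mu_2-k\cdot\mu . \tag{17}$$

Now $\mu=Sk$, where $S=2-bb^{T}/\Delta$ is positive definite. Eq. (17) equals $-\mu^T(S^{-1}-\frac r2\sigma_x)\mu$, with $\sigma_x$ the Pauli matrix. It is positive for some $k$ whenever this matrix has negative determinant. Using $b_1b_2=1$,

$$\det\Big(1-\frac r2\sigma_xS\Big)=1+\frac r\Delta-\frac{r^2}{2}\Big(2-\frac{|b|^2}{\Delta}\Big)=1-\frac{3r^2}{4}.$$

For $r^2>4/3$ we again make $\mathcal B_E/\mathcal B_B$ arbitrarily large, and Section IV applies. **Homodyne detection thus gives a positive key rate against general attacks whenever $\varepsilon(2-2\eta+\eta\varepsilon)<3$.** This includes $\varepsilon\le1.5$ at every loss.

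## VI. Comparison with Single Photon Cryptography

Consider an ideal photon that carries a qubit in two modes, each passing through an independent copy of our channel, as in Ref. [21]. Bob keeps the events in which exactly one photon arrives.

In the model of Section I this can happen in two ways. With probability $\eta/\kappa^4$ the photon survives and none is added, which preserves the qubit. With probability $2n(\kappa-\eta)/\kappa^4$ it is lost and one is added, which randomises the qubit. The error rate in every basis is therefore $1/(2+r^2)$.

Under arbitrary classical post-processing, BB84 has a positive rate exactly when the error rate is below $1/5$. For the six-state protocol the exact threshold is $(5-\sqrt5)/10$ [13,14]. Eq. (2) converts these to excess noise.

| Scheme | Key obtained for | $\varepsilon$ as $\eta\to0$ | $\varepsilon$ at $\eta=1$ |
|---|---|---|---|
| BB84, exact [13,14] | $r^2>3$ | 0.667 | 1.155 |
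| Six-state, exact [13,14] | $r^2>(1+\sqrt5)/2$ | 1.236 | 1.572 |
| Coherent states, homodyne (Section V) | $r^2>4/3$ | 1.5 | 1.732 |
| Coherent states, heterodyne (Sections III, IV) | $r^2\ge5/4$ | 1.6 | 1.789 |
| Entanglement distillation, exact [7] | $r^2>1$ | 2 | 2 |

At $r^2=5/4$ a single photon link would show an error rate of $4/13\approx30.8\%$, against the six-state limit of $27.6\%$. At every loss there is thus a range of noise in which coherent states yield a key, while no classical processing of the BB84 or six-state data can.

## VII. Conclusion

We have shown that coherent states, quadrature measurements and classical post-processing give a key secure against general attacks at any loss, with up to 80% of the excess noise that any quantum scheme could tolerate. The new ingredients are the wedge rule of Eq. (9) and the bound of Eq. (8), which estimates the overlap of two mixtures of coherent states from a single holomorphic curve.

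The protocol is not practical as it stands. It selects rare events and then requires long runs of them, so the guaranteed rate is extremely small. We have also not shown that $r^2=5/4$ is the best possible threshold. Whether classical post-processing of coherent state data can reach $r=1$, or must stop short of the entanglement limit as it does for BB84 and the six-state protocol, remains open.

## References

[1] T. C. Ralph, "Quantum Key Distribution with Continuous Variables in Optics", arXiv preprint (September 2001).

[2] Ch. Silberhorn, T. C. Ralph, N. Lütkenhaus and G. Leuchs, Phys. Rev. Lett. **89**, 167901 (2002).

[3] F. Grosshans et al., Nature **421**, 238 (2003).

[4] C. Weedbrook et al., Phys. Rev. Lett. **93**, 170504 (2004).

[5] A. Leverrier, Phys. Rev. Lett. **118**, 200501 (2017); arXiv:2612.19372.

[6] R. Namiki and T. Hirano, Phys. Rev. Lett. **92**, 117901 (2004).

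[7] F. A. Mele, L. Lami and V. Giovannetti, Nat. Photon. **19**, 329 (2025).

[8] M. Navascués and A. Acín, Phys. Rev. Lett. **94**, 020505 (2005).

[9] M. Heid and N. Lütkenhaus, Phys. Rev. A **76**, 022313 (2007).

[10] R. García-Patrón and N. J. Cerf, Phys. Rev. Lett. **102**, 130501 (2009).

[11] J. Fiurášek and N. J. Cerf, arXiv:1205.6933; N. Walk, T. Symul, P. K. Lam and T. C. Ralph, arXiv:1206.0936; see also R. Blandino et al., arXiv:1205.0959.

[12] M. Navascués, J. Bae, J. I. Cirac, M. Lewenstein, A. Sanpera and A. Acín, Phys. Rev. Lett. **94**, 010502 (2005).

[13] H. F. Chau, Phys. Rev. A **66**, 060302 (2002).

[14] S. Sun, D. Bhatti and D. Elkouss, arXiv:2611.37185; A. Mishra and A. Senthilkumar, arXiv:2612.06566; Z. Shi, X. Ling, Q. Gu, Z. Du and X. Ma, arXiv:2612.15380.

[15] A. Gohari, O. Günlü and G. Kramer, IEEE Trans. Inf. Theory **66**, 6303 (2020); M. Stasiuk, N. Lütkenhaus and E. Y.-Z. Tan, arXiv:2212.06975.

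[16] M. Nussbaum and A. Szkoła, Ann. Statist. **37**, 1040 (2009).

[17] I. I. Hirschman, J. Analyse Math. **2**, 209 (1952).

[18] K. Horodecki, M. Horodecki, P. Horodecki, D. Leung and J. Oppenheim, IEEE Trans. Inf. Theory **54**, 2604 (2008); J. M. Renes and G. Smith, Phys. Rev. Lett. **98**, 020502 (2007).

[19] T. Matsuura, K. Maeda, T. Sasaki and M. Koashi, Nat. Commun. **12**, 252 (2021).

[20] R. Renner, arXiv:quant-ph/0512258; M. Berta, F. Furrer and V. B. Scholz, J. Math. Phys. **57**, 015213 (2016).

[21] S. P. Kish, P. J. Gleeson, A. Walsh, P. K. Lam and S. M. Assad, arXiv:2206.13724.
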